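# Exact long-wavelength excitations of planar supersolids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long-wavelength spectrum of a planar supersolid from the Bogoliubov–de Gennes equations, with error estimates. For any nondegenerate periodic state we prove that elastic hydrodynamics gives the speeds of sound exactly, for every lattice, dipole orientation and propagation direction. We then obtain the next order in the wavevector $q$. In a dipolar supersolid the squared frequencies contain a nonanalytic $q^3$ term, which existing supersolid hydrodynamics omits. It is fixed by the usual elastic parameters and the dipole length. Summed over the gapless branches, it is independent of the crystal structure and the contact interaction. The resulting theory gives the squared frequencies up to $O(q^4)$ and the density response up to $O(q^2)$. For published dysprosium parameters, the new term is a 10% correction to first sound at a wavelength of fifty lattice constants.

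## I. Introduction

A supersolid breaks both phase and translational symmetry. When its density is periodic in $D$ directions it is expected to support $D+1$ gapless excitation branches [1]. States with $D=2$ have been prepared in dipolar gases [2], and their sound waves probe superfluidity and rigidity together.

Poli, Baillie, Ferlaino and Blakie [3] solved the Bogoliubov–de Gennes (BdG) equations numerically for triangular dipolar and soft-core supersolids. They found that the three speeds of sound agree with the hydrodynamic theory of Refs. [4,5], evaluated with ground-state elastic parameters. Similar comparisons exist for one-dimensional supersolids [6], tilted dipoles [7] and fluctuation amplitudes [8], and a hydrodynamic theory of stripes is given in Ref. [9]. Effective Lagrangians have also been obtained by formal homogenization [10,11]. In these works the agreement with the BdG spectrum is checked numerically, and the hydrodynamic dispersion is linear. Curvature of the shear branch has been studied numerically [12].

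Here we prove that the two sets of sound speeds coincide, and we extend the agreement by one order in $q$. The extension consists of a single replacement. For dipoles normal to the plane, the density stiffness becomes

$$
\alpha_{\rho\rho}\;\to\;\alpha_{\rho\rho}-\frac{6\pi\hbar^2a_{dd}}{m}\,q. \tag{1}
$$

No other elastic parameter is corrected at this order, although both the crystal and the axial profile respond to the wave.

Several ingredients have precedents. A term linear in $q$ is well known in the interaction of a *uniform* quasi-two-dimensional dipolar gas [13], where it suppresses phonon decay [14]. Treating the macroscopic part of a long-range force separately is the idea behind the method of long waves for ionic crystals [15]. For single-phase periodic waves of local nonlinear Schrödinger equations, modulation theory has been rigorously connected to the Bloch spectrum [16]. To our knowledge, neither a proof for nonlocal supersolids with two-dimensional order nor their dispersion at the next order has been given.

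Section II specifies the systems and our assumptions, and Sec. III formulates the excitation problem. Section IV gives the hydrodynamic theory, the main theorem and its consequences. We conclude in Sec. V. The proofs are in the Appendices.

## II. Supersolid systems

We set $\hbar=m=1$ and write $\mathbf x=(\mathbf r,z)$. Periodic functions are expanded as $f=\sum_{\mathbf G}f_{\mathbf G}(z)e^{i\mathbf G\cdot\mathbf r}$. The reciprocal lattice spans a subspace $\mathbb E$ of the plane, of dimension $D=0$, $1$ or $2$. The inner product is taken per unit area, $\langle f,g\rangle=\sum_{\mathbf G}\int dz\,f_{\mathbf G}^*g_{\mathbf G}$.

The first system is a planar dipolar condensate with energy density

$$
\mathcal E[\varphi]=\langle\varphi,(-\tfrac12\nabla^2+\tfrac12\omega_z^2z^2)\varphi\rangle+\tfrac12\langle|\varphi|^2,U|\varphi|^2\rangle+\tfrac25\gamma_{\rm QF}\langle\varphi,|\varphi|^3\varphi\rangle. \tag{2}
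$$

Here $U$ multiplies each Fourier component by

$$
\tilde U(\mathbf k)=g_s+g_{dd}\left[3(\mathbf d\cdot\mathbf k)^2/k^2-1\right], \tag{3}
$$

where $g_s=4\pi a_s$, $g_{dd}=4\pi a_{dd}$, and the unit vector $\mathbf d$ is the dipole direction. The second system is the two-dimensional soft-core gas. It has no $z$ coordinate, $\gamma_{\rm QF}=0$, and a bounded interaction of finite range.

Let $\psi$ be a real stationary state with areal density $\rho=\langle\psi,\psi\rangle$ and chemical potential $\mu$. Define

$$
\begin{aligned}
A&=-\tfrac12\nabla^2+\tfrac12\omega_z^2z^2+(U\psi^2)+\gamma_{\rm QF}\psi^3-\mu,\\
Bf&=Af+2\psi\,U(\psi f)+3\gamma_{\rm QF}\psi^3f .
\end{aligned} \tag{4}
$$

Stationarity gives $A\psi=0$. Translational invariance gives $B\,\partial_{\mathbf w}\psi=0$, where $\partial_{\mathbf w}=\mathbf w\cdot\nabla$. We make two assumptions.

**(A1)** The state $\psi$ is smooth, positive and periodic, and it decays with its derivatives faster than exponentially in $z$. Also $\partial_{\mathbf w}\psi\ne0$ for every nonzero $\mathbf w\in\mathbb E$.

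**(A2)** On periodic functions $B\ge0$, and its only zero modes are the translations $\partial_{\mathbf w}\psi$.

Assumption (A2) says that every real periodic perturbation other than a translation raises $\mathcal E-\mu\rho$ at second order. It allows metastable states, but excludes spinodal points and continuous transition points.

Both operators have discrete spectra. Since $\psi>0$, it is the nondegenerate ground state of $A$. We write $A^{-1}$ and $B^{-1}$ for the inverses on the complements of the zero modes.

## III. Excitations

Take the quasimomentum to be $q\mathbf n$, with $q>0$ and $\mathbf n$ a planar unit vector. The Bloch operators $A(q)$ and $B(q)$ are obtained by shifting $\mathbf G\to\mathbf G+q\mathbf n$ in the kinetic energy and in the exchange term $\psi U\psi$. For the periodic parts $f$ and $g$ of the quasiparticle combinations $u-v$ and $u+v$, the BdG equations are $B(q)f=\omega g$ and $A(q)g=\omega f$. Because $A(q)>0$ for small $q>0$, they reduce to

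$$
B(q)f=\omega^2A(q)^{-1}f. \tag{5}
$$

This problem has real eigenvalues $\omega_0^2\le\omega_1^2\le\cdots$, which obey the min–max principle.

A weak potential $-\lambda e^{i(q\mathbf n\cdot\mathbf r-\omega t)}+\text{c.c.}$ adds a source $2\lambda\psi$ to Eq. (5). The density response is therefore

$$
\chi(q,\omega)=2\langle\psi,[B(q)-\omega^2A(q)^{-1}]^{-1}\psi\rangle=\sum_\nu\frac{\rho q^2z_\nu(q)}{\omega_\nu^2-\omega^2}. \tag{6}
$$

The weights $z_\nu$ are the fractions of the $f$-sum rule carried by each band, and $\sum_\nu z_\nu=1$. The dynamic structure factor per unit area is $\sum_\nu(\rho q^2z_\nu/2\omega_\nu)\,\delta(\omega-\omega_\nu)$.

The operator $B(q)$ depends smoothly on the vector $q\mathbf n$ except through the $\mathbf G=0$ component of the dipolar interaction. The strength of this nonanalytic part is (Appendix A)

$$
\tau(\mathbf n)=\tfrac32g_{dd}\left[(\mathbf d\cdot\mathbf n)^2-d_z^2\right]. \tag{7}
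$$

For the soft-core gas $\tau=0$.

## IV. Hydrodynamic description

### A. Elastic parameters

A plane wave along $\mathbf n$ produces a density change $\delta\rho$ and a displacement gradient $\partial_ju_i=w_in_j$, with $\mathbf w\in\mathbb E$. We impose this strain uniformly through

$$
\mathbf G\to\mathbf G-(\mathbf w\cdot\mathbf G)\,\mathbf n, \tag{8}
$$

and let $\mathcal E(\rho,\mathbf w)$ be the energy density after the wavefunction has relaxed. The *stiffness matrix* is its Hessian in the variables $x=(\delta\rho,\mathbf w)$:

$$
\mathsf K=\begin{pmatrix}\alpha_{\rho\rho}&\boldsymbol\beta^T\\ \boldsymbol\beta&\mathsf C\end{pmatrix},\qquad
\alpha_{\rho\rho}=\frac{\partial^2\mathcal E}{\partial\rho^2},\quad
\beta_i=\frac{\partial^2\mathcal E}{\partial\rho\,\partial w_i},\quad
\mathsf C_{ik}=\frac{\partial^2\mathcal E}{\partial w_i\partial w_k}. \tag{9}
$$

When the unit cell minimizes the energy, the first strain derivatives vanish, so the Hessian does not depend on how the strain is parametrized at second order. Equation (9) then contains the parameters of Refs. [3,7], including the orientational terms for tilted dipoles. For an isotropic state, $\boldsymbol\beta=\alpha_{\rho u}\mathbf n$, and $\mathsf C$ has longitudinal eigenvalue $\alpha_{uu}$ and transverse eigenvalue $\tilde\mu$.

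The superfluid density tensor $\rho_s$ is the Hessian of $\mathcal E$ in the superfluid velocity [17], and $\rho_n=\rho\,\mathbb 1-\rho_s$. They define the *inertia matrix* $\mathsf M$ through

$$
x^\dagger\mathsf Mx=\frac{|\delta\rho+\mathbf n\cdot\rho_n\mathbf w|^2}{\mathbf n\cdot\rho_s\mathbf n}+\mathbf w^\dagger\rho_n\mathbf w,
\qquad
\mathsf M^{-1}=\begin{pmatrix}\rho&-\mathbf n_{\mathbb E}^T\\-\mathbf n_{\mathbb E}&\rho_n^{-1}\end{pmatrix}. \tag{10}
$$

Here $\mathbf n_{\mathbb E}$ is the projection of $\mathbf n$ onto $\mathbb E$, and $\rho_n$ is inverted on $\mathbb E$. Appendix C shows that $\mathsf M>0$.

### B. Hydrodynamic theory

The standard quadratic Lagrangian [5,7] is

$$
\mathcal L=-\delta\rho\,\partial_t\phi-\tfrac12\rho(\nabla\phi)^2+\tfrac12(\partial_t\mathbf u-\nabla\phi)\cdot\rho_n(\partial_t\mathbf u-\nabla\phi)-\mathcal E_2, \tag{11}
$$

where $\mathcal E_2=\frac12x^T\mathsf Kx$ for a plane wave. Take the fields to depend on $\mathbf n\cdot\mathbf r-ct$. The $\phi$ equation gives $\phi'=c(\delta\rho+\mathbf n\cdot\rho_n\mathbf w)/(\mathbf n\cdot\rho_s\mathbf n)$. The remaining equations are $\mathsf Kx=\big(c\phi',\;c\rho_n(c\mathbf w+\mathbf n\phi')\big)$, and eliminating $\phi'$ gives

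$$
\mathsf K\xi_\nu=c_\nu^2\,\mathsf M\xi_\nu,\qquad \nu=0,\dots,D. \tag{12}
$$

We order the $c_\nu^2$ increasingly and choose real eigenvectors with $\xi_\nu^T\mathsf M\xi_{\nu'}=\delta_{\nu\nu'}$. With $\mathsf e=(1,\mathbf 0)$, the hydrodynamic weights are

$$
Z_\nu=(\mathsf e^T\xi_\nu)^2/\rho. \tag{13}
$$

They sum to one because $\sum_\nu\xi_\nu\xi_\nu^T=\mathsf M^{-1}$.

Our extension replaces $\alpha_{\rho\rho}$ by $\alpha_{\rho\rho}+\tau q$, that is,

$$
\mathsf K_q=\mathsf K+q\tau\,\mathsf e\mathsf e^T. \tag{14}
$$

Let $c_\nu^2(q)$ and $Z_\nu(q)$ denote the solutions of Eqs. (12) and (13) with $\mathsf K_q$ in place of $\mathsf K$.

**Theorem.** *Under (A1) and (A2), the following hold as $q\to0^+$.*

*(a) Exactly $D+1$ BdG bands tend to zero. They satisfy $\omega_\nu^2=c_\nu^2q^2+O(q^3)$, uniformly in $\mathbf n$.*

*(b) If $c_\nu^2$ is nondegenerate, then*

$$
\omega_\nu^2=q^2c_\nu^2(q)+O(q^4)=c_\nu^2q^2+\rho\,\tau Z_\nu\,q^3+O(q^4). \tag{15}
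$$

*If $\psi(-\mathbf x)=\psi(\mathbf x)$, the first equality holds for all $D+1$ bands, uniformly in $\mathbf n$ and including degeneracies.*

*(c) With or without symmetry or degeneracy,*

$$
\sum_{\nu=0}^D\omega_\nu^2=q^2\,{\rm tr}(\mathsf M^{-1}\mathsf K)+\rho\,\tau\,q^3+O(q^4). \tag{16}
$$

*(d) For $s=\omega^2/q^2$ in any compact complex set containing none of the $c_\nu^2$,*

$$
\chi(q,\omega)=\mathsf e^T(\mathsf K_q-s\mathsf M)^{-1}\mathsf e+O(q^2). \tag{17}
$$

*For nondegenerate branches $z_\nu(q)=Z_\nu(q)+O(q^2)$. The gapped bands together carry a fraction $O(q^2)$ of the $f$-sum rule.*

The proof is in Appendices A–D. It rests on a change of variables that makes the singular limit $q\to0$ of Eq. (5) regular. The two sides of Eq. (5) then tend to the static energy Hessian and to the inertia (10).

The error $O(q^4)$ cannot be improved using the elastic parameters and $a_{dd}$ alone. A uniform soft-core gas has $\omega^2=\rho\tilde U(q)q^2+q^4/4$. Its $q^4$ coefficient changes with the core radius at fixed $\tilde U(0)$, while its elastic parameters do not.

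### C. Hydrodynamic results

*Triangular and honeycomb states.* For $\mathbf d=\hat{\mathbf z}$ these states are inversion symmetric and elastically isotropic, and $\tau=-6\pi a_{dd}$. Equation (12) then separates into longitudinal and transverse blocks. The theorem gives, for first ($+$), second ($-$) and transverse ($t$) sound,

$$
\omega_\pm^2=\frac{q^2}{2}\left(a_q\pm\sqrt{a_q^2-4b_q}\right)+O(q^4),\qquad
\omega_t^2=\frac{\tilde\mu}{\rho_n}q^2+O(q^4), \tag{18}
$$

where

$$
\begin{aligned}
a_q&=\rho(\alpha_{\rho\rho}-6\pi a_{dd}q)-2\alpha_{\rho u}+\alpha_{uu}/\rho_n,\\
b_q&=(\rho_s/\rho_n)\left[(\alpha_{\rho\rho}-6\pi a_{dd}q)\alpha_{uu}-\alpha_{\rho u}^2\right].
\end{aligned} \tag{19}
$$

Setting $q=0$ in Eq. (19) recovers the sound speeds of Ref. [3]. The shear frequency has no $q^2$ term, so the anomalous dispersion found in Ref. [12] can begin only at order $q^3$.

The longitudinal weights follow from $Z_++Z_-=1$ and $\rho\sum_\nu Z_\nu c_\nu^2=\mathsf e^T\mathsf M^{-1}\mathsf K\mathsf M^{-1}\mathsf e$. With $f_s=\rho_s/\rho$ and $c_u^2=\alpha_{uu}/\rho_n$,

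$$
Z_\pm=\pm\frac{c_\pm^2-f_sc_u^2}{c_+^2-c_-^2},\qquad
Z_+Z_-=\frac{\rho_s}{\rho_n}\left(\frac{\alpha_{uu}/\rho-\alpha_{\rho u}}{c_+^2-c_-^2}\right)^2. \tag{20}
$$

These are the known hydrodynamic weights [6,8], and Eq. (15) shows that they also set the curvature of the bands. Restoring units,

$$
\omega_\pm=c_\pm q\left[1-\tfrac12q\ell_\pm+O(q^2)\right],\qquad
\ell_\pm=\frac{6\pi\hbar^2\rho\,a_{dd}}{m^2c_\pm^2}\,Z_\pm . \tag{21}
$$

Both longitudinal branches of a stable state bend downward, unless $\alpha_{uu}=\rho\alpha_{\rho u}$.

To estimate the effect, we insert the $^{164}$Dy parameters from Table I of Ref. [8] into Eqs. (20) and (21).

| State | $\rho a_{dd}^2$ | $c_+$ (mm/s) | $Z_-$ | $\ell_+$ ($\mu$m) | $\ell_-$ ($\mu$m) |
|---|---|---|---|---|---|
| Triangular | 0.08 | 2.03 | $2\times10^{-4}$ | 8 | 0.04 |
| Honeycomb | 0.20 | 2.76 | $8\times10^{-5}$ | 11 | 0.04 |

The length $\ell_+$ exceeds the lattice constant $a\approx5\,\mu$m. For the triangular state, $q\ell_+/2\approx0.1$ at a wavelength of $250\,\mu$m. The condition $q\ll\pi/a$ is therefore a poor guide to where first sound is linear.

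*Tilted dipoles.* The $q^3$ coefficient in Eq. (16) depends only on $\rho$, $a_{dd}$ and the geometry. At fixed density it is the same in the uniform, stripe, triangular and honeycomb phases. Suppose the dipoles are tilted by $\alpha$ from $z$, and $\mathbf n$ makes an angle $\theta$ with their planar projection. Then $\tau\propto\sin^2\alpha\cos^2\theta-\cos^2\alpha$. For $\alpha>45^\circ$, the correction changes sign on all branches with $Z_\nu>0$ in the same directions, $|\cos\theta|=\cot\alpha$.

*Stability.* The theorem does not assume $\mathsf K>0$. Since $\mathsf M>0$ and $\alpha_{\rho\rho}>0$, the number of negative $c_\nu^2$ equals the number of negative eigenvalues of $\mathsf C-\boldsymbol\beta\boldsymbol\beta^T/\alpha_{\rho\rho}$. By part (a), each gives a dynamically unstable BdG branch.

*Phonon decay.* At larger $a_{dd}/a_s$, Ref. [3] finds that second sound becomes the slowest branch. Suppose that $0<c_-<c_t$ and $Z_->0$, and that the spectrum is positive away from the zone center. Appendix E shows that a long-wavelength second-sound phonon then cannot decay into any number of BdG quasiparticles. Linear hydrodynamics cannot decide this question, because it places collinear decays exactly on threshold.

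### D. Limiting behavior

Consider the two limits identified in Ref. [3], with $\alpha_{\rho u}$ neglected and $c_\kappa^2=\rho\alpha_{\rho\rho}$.

In the bulk incompressible limit, $c_u\ll c_\kappa$, Eq. (20) gives $Z_-\simeq f_s(1-f_s)(c_u/c_\kappa)^4$. Almost the entire dipolar correction then falls on first sound, as in the table.

In the rigid lattice limit, $c_u\gg c_\kappa$, one finds $Z_-\to f_s$ and $Z_+\to1-f_s$. A dipolar system in this limit would share the correction between its branches in the ratio of the superfluid and normal densities.

For the soft-core gas $\tau=0$, so the usual hydrodynamic theory is already accurate to $O(q^4)$ in $\omega^2$.

## V. Outlook and conclusions

We have shown that the numerical agreement between BdG and hydrodynamic sound speeds reflects an identity. We have also determined the leading dispersion of a dipolar supersolid, and the accompanying change in its density response, without introducing a new parameter. Equation (18) can be used to extract elastic constants from spectra measured at finite wavelength.

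The same argument applies to a supersolid in a tube, with the dipoles normal to its axis. There the correction is logarithmic (Appendix F):

$$
\omega_\nu^2=c_\nu^2q^2-3\rho\,a_{dd}Z_\nu\,q^4\ln(1/qa)+O(q^4), \tag{22}
$$

where $\rho$ is now the linear density.

Our results concern the extended mean-field theory (2). We assume (A1) and (A2) rather than prove them for particular parameter values. The constants in the error terms depend on the state and can grow near a spinodal point or a continuous transition. Whether Eq. (16) survives in the full many-body theory remains open.

## Appendix A: The interaction at small $q$

Throughout the proof, $\|h\|_1^2=\langle h,(1-\nabla^2+z^2)h\rangle$. Expansions of quadratic forms are understood in this norm, and are uniform in $\mathbf n$.

For $\mathbf G\ne0$ and $\mathbf k=(\mathbf G,k_z)$, we have $|(\mathbf k+q\mathbf n)^2|\ge2k^2/9$ for all complex $|q|\le G_{\min}/3$. Hence $\tilde U(\mathbf k+q\mathbf n)$ is analytic in $q$ and bounded uniformly in $\mathbf k$. For the soft-core gas the same is true for all $\mathbf G$, because the interaction has finite range.

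For $\mathbf G=0$, Eq. (3) can be written as

$$
\tilde U(q\mathbf n,k_z)=g_0+\frac{2\tau q^2+2\eta\,qk_z}{q^2+k_z^2},
$$

with $g_0=g_s+g_{dd}(3d_z^2-1)$ and $\eta=3g_{dd}d_z(\mathbf d\cdot\mathbf n)$. Its transform in $k_z$ is $g_0\delta(z)+q(\tau+i\eta\,{\rm sgn}\,z)e^{-q|z|}$. We therefore split

$$
B(q)=\hat B(q)+2qW(q), \tag{A1}
$$

where $\hat B$ retains only $g_0$ in the $\mathbf G=0$ component, and

$$
\langle f,W(q)f\rangle=\iint dz\,dz'\,\sigma_f^*(z)\,[\tau+i\eta\,{\rm sgn}(z-z')]\,e^{-q|z-z'|}\,\sigma_f(z'). \tag{A2}
$$

Here $\sigma_f=(\psi f)_{\mathbf G=0}$, so that $\int\sigma_f\,dz=\langle\psi,f\rangle$. For the soft-core gas $W=0$. We use three properties of this splitting.

1. $\hat B(q)=B+qB_1+q^2B_2+\cdots$ is analytic. Since $\tilde U$ is real and even, complex conjugation maps $\hat B(q)$ to $\hat B(-q)$ and $A(q)$ to $A(-q)$. If $\psi$ is even, inversion does the same.
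2. $W(q)$ is bounded and analytic in $q$. This follows from the Cauchy–Schwarz inequality and the decay of $\psi$, which give $\int e^{b|z|}|\sigma_f|\,dz\le C_b\|f\|$ for every $b$.
3. $W(q)\,\partial_{\mathbf w}\psi=0$, because $\psi\,\partial_{\mathbf w}\psi$ has zero planar average at each $z$.

## Appendix B: Stiffness

For $q>0$, every $f$ can be written uniquely as

$$
f=h+\frac iq\,\partial_{\mathbf w}\psi, \tag{B1}
$$

where $\mathbf w$ is a complex vector in $\mathbb E$ and $h$ is orthogonal to the translation modes. Put $y=(\mathbf w,h)$ and $\delta\rho=2\langle\psi,f\rangle=2\langle\psi,h\rangle$, and define

$$
\mathcal V_q[y]=2\langle f,B(q)f\rangle,\qquad \mathcal T_q[y]=2q^2\langle f,A(q)^{-1}f\rangle. \tag{B2}
$$

Equation (5) becomes the eigenproblem $\mathcal V_q=s\,\mathcal T_q$, with $s=\omega^2/q^2$.

We first show that $\mathcal V_q$ has no pole. Let a prime denote $\mathbf n\cdot\nabla_{\mathbf G}$ acting on a Fourier multiplier, and let $t(\mathbf G)=G^2/2$. Then

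$$
B_1=t'+2\psi U'\psi,\qquad B_2=\tfrac12t''+\psi U''\psi,
$$

where $U'=U''=0$ on the dipolar $\mathbf G=0$ component. For real $\mathbf a$ and $\mathbf b$,

$$
\langle\partial_{\mathbf a}\psi,B_1\partial_{\mathbf b}\psi\rangle=\sum_{\mathbf G}(\mathbf a\cdot\mathbf G)(\mathbf b\cdot\mathbf G)\left[t'\|\psi_{\mathbf G}\|^2+\tfrac12\langle(\psi^2)_{\mathbf G},U'(\psi^2)_{\mathbf G}\rangle\right].
$$

The right side is real. The left side is imaginary by property 1, so both vanish. Together with $B\,\partial_{\mathbf w}\psi=0$, this shows that $\hat{\mathcal V}_q=2\langle f,\hat B(q)f\rangle$ is analytic at $q=0$. Its value there is given by

$$
\tfrac12\mathcal V_0=\langle h,Bh\rangle+2\,{\rm Re}\langle h,iB_1\partial_{\mathbf w}\psi\rangle+\langle\partial_{\mathbf w}\psi,B_2\partial_{\mathbf w}\psi\rangle. \tag{B3}
$$

By properties 2 and 3,

$$
\mathcal V_q=\hat{\mathcal V}_q+4q\langle h,W(0)h\rangle+O(q^2). \tag{B4}
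$$

Next we identify Eq. (B3) with a static energy. Take $h$ and $\mathbf w$ real, and expand $\Omega=\mathcal E[\psi+h]-\mu\|\psi+h\|^2$ under the strain (8). Since $\mathbf w\cdot\mathbf G=-i\partial_{\mathbf w}$, each multiplier $p\in\{t,\tilde U\}$ becomes

$$
p+i\partial_{\mathbf w}\,p'-\tfrac12\partial_{\mathbf w}^2\,p''+\cdots .
$$

The $\mathbf G=0$ component is unaffected. There is no term linear in $h$, and the second-order terms are as follows:

- The $h^2$ term is $\langle h,Bh\rangle$.
- The $h\mathbf w$ term is $2\langle h,\,it'\partial_{\mathbf w}\psi+i\psi U'\partial_{\mathbf w}\psi^2\rangle=2\langle h,iB_1\partial_{\mathbf w}\psi\rangle$.
- The $\mathbf w^2$ term is $\frac12\langle\partial_{\mathbf w}\psi,t''\partial_{\mathbf w}\psi\rangle+\frac14\langle\partial_{\mathbf w}\psi^2,U''\partial_{\mathbf w}\psi^2\rangle=\langle\partial_{\mathbf w}\psi,B_2\partial_{\mathbf w}\psi\rangle$.

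Their sum is exactly $\frac12\mathcal V_0$.

By (A2) and the implicit function theorem, the relaxed state depends smoothly on $(\rho,\mathbf w)$. Because $\Omega$ has no term linear in $h$, the density constraint is needed only to first order. Therefore

$$
x^\dagger\mathsf Kx=\min\{\mathcal V_0[\mathbf w,h]:\;2\langle\psi,h\rangle=\delta\rho\}. \tag{B5}
$$

This extends to complex $x$ because $\mathcal V_0$ has real coefficients. The minimizer $y_x$ is unique and linear in $x$, and it is real when $x$ is real. Setting $\mathbf w=0$ gives $\alpha_{\rho\rho}=1/(2\langle\psi,B^{-1}\psi\rangle)>0$.

## Appendix C: Inertia

Impose a superfluid velocity by replacing $-i\nabla$ with $-i\nabla+\mathbf v$, and let $\psi\to\psi+i\zeta$ with $\zeta$ real. Real variations decouple from $\mathbf v$ at second order, so the change in $\Omega$ is

$$
\tfrac12\rho v^2+\langle\zeta,A\zeta\rangle-2\langle\zeta,\partial_{\mathbf v}\psi\rangle. \tag{C1}
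$$

Minimizing over $\zeta$ gives

$$
\rho_{n,ij}=2\langle\partial_i\psi,A^{-1}\partial_j\psi\rangle. \tag{C2}
$$

This tensor is positive definite on $\mathbb E$ and vanishes on its complement. With $\zeta=\psi\vartheta$, expression (C1) equals $\frac12\langle\psi,|\mathbf v+\nabla\vartheta|^2\psi\rangle$, which is at least $\frac12v^2\int dz\,\min_{\mathbf r}\psi^2$. Thus $\rho_s>0$, and so $\mathsf M>0$.

We now apply analytic perturbation theory [18] to $A(q)=A-iq\partial_{\mathbf n}+q^2/2$. Its lowest eigenvalue is simple and even in $q$. That eigenvalue and its eigenvector, normalized to $\|\psi_q\|^2=\rho$, are

$$
\varepsilon(q)=\frac{\mathbf n\cdot\rho_s\mathbf n}{2\rho}\,q^2+O(q^4),\qquad \psi_q=\psi+iqA^{-1}\partial_{\mathbf n}\psi+O(q^2).
$$

Write $A(q)^{-1}=|\psi_q\rangle\langle\psi_q|/(\rho\varepsilon)+R(q)$, where $R(q)$ is bounded and analytic with $R(0)=A^{-1}$. Then

$$
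\mathcal T_q=\frac{2q^2}{\rho\,\varepsilon(q)}|\langle\psi_q,f\rangle|^2+2\langle qf,R(q)\,qf\rangle .
$$

The vector $qf=qh+i\partial_{\mathbf w}\psi$ is analytic in $q$. Since $\langle\psi,\partial_{\mathbf w}\psi\rangle=0$, so is

$$
\langle\psi_q,f\rangle=\tfrac12\delta\rho+\langle A^{-1}\partial_{\mathbf n}\psi,\partial_{\mathbf w}\psi\rangle+O(q)=\tfrac12(\delta\rho+\mathbf n\cdot\rho_n\mathbf w)+O(q).
$$

Hence $\mathcal T_q$ is analytic at $q=0$, and

$$
\mathcal T_0[y]=x^\dagger\mathsf Mx. \tag{C3}
$$

In particular, $\mathcal T_0$ depends on $y$ only through $x=(\delta\rho,\mathbf w)$.

## Appendix D: Proof of the theorem

*First-order terms.* For real $y$, complex conjugation sends $q\to-q$ in Eq. (B1). By property 1, the $O(q)$ terms of $\hat{\mathcal V}_q$ and $\mathcal T_q$ are therefore imaginary between real vectors. Being Hermitian, they are also antisymmetric. The $\eta$ term in $W(0)$ has the same property, while the $\tau$ term contributes $q\tau|\delta\rho|^2$ to Eq. (B4). On the subspace $\mathcal H=\{y_x\}$ we obtain

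$$
\mathcal V_q|_{\mathcal H}=\mathsf K_q+iq\Gamma_V+O(q^2),\qquad \mathcal T_q|_{\mathcal H}=\mathsf M+iq\Gamma_T+O(q^2), \tag{D1}
$$

with $\Gamma_V$ and $\Gamma_T$ real and antisymmetric.

Now suppose that $\psi$ is even. The map $(\mathbf w,h(\mathbf x))\to(\mathbf w,h(-\mathbf x))$ sends $\hat{\mathcal V}_q\to\hat{\mathcal V}_{-q}$ and $\mathcal T_q\to\mathcal T_{-q}$. It fixes each $y_x$, by uniqueness of the minimizer, so both forms are even in $q$ on $\mathcal H$. The $\eta$ term also vanishes there, because $\sigma_h(z)$ is even. In this case $\Gamma_V=\Gamma_T=0$.

*Elimination of the other modes.* The full space is $\mathcal H\oplus\mathcal R$, where $\mathcal R=\{(\mathbf 0,h):\langle\psi,h\rangle=0\}$. At $q=0$ three facts hold:

- $\mathcal V_0$ does not couple $\mathcal H$ to $\mathcal R$, by the minimization in Eq. (B5).
- $\mathcal T_0$ vanishes when either argument lies in $\mathcal R$, by Eq. (C3).
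- $\mathcal V_0\ge{\rm const}\,\|h\|_1^2$ on $\mathcal R$, by (A2).

Fix $S>1+\max_{\nu,\mathbf n}|c_\nu^2|$ and let $|s|\le S$. For small $q$, the $\mathcal R$ block of $\mathcal V_q-s\mathcal T_q$ has a bounded inverse, and it is positive for real $s$. The off-diagonal blocks are $O(q)$. The Schur complement on $\mathcal H$ is therefore

$$
F(q,s)=(\mathsf K_q+iq\Gamma_V)-s(\mathsf M+iq\Gamma_T)+O(q^2). \tag{D2}
$$

*Eigenvalues.* For real $s$, the number of eigenvalues $\omega_\nu^2/q^2$ below $s$ equals the number of negative directions of $\mathcal V_q-s\mathcal T_q$. This in turn equals the number of negative eigenvalues of $F$.

Let $\lambda_0\le\dots\le\lambda_D$ be the eigenvalues of $(\mathsf M+iq\Gamma_T)^{-1}(\mathsf K_q+iq\Gamma_V)$. The remainder in Eq. (D2) lies between $\pm Cq^2(\mathsf M+iq\Gamma_T)$ for some constant $C$. It follows that

$$
\#\{\lambda_\nu<s-Cq^2\}\le\#\{\omega_\nu^2/q^2<s\}\le\#\{\lambda_\nu<s+Cq^2\}.
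$$

No eigenvalue lies below $-S$, exactly $D+1$ lie below $S$, and

$$
|\omega_\nu^2/q^2-\lambda_\nu|\le Cq^2,\qquad\nu=0,\dots,D. \tag{D3}
$$

The other bands are gapped. Indeed, if $f$ is orthogonal to $\psi_q$ and to the $D$ translation modes, then $\langle f,B(q)f\rangle\ge C_1\|f\|^2$ and $\langle f,A(q)^{-1}f\rangle\le C_2\|f\|^2$, with positive constants independent of $q$. The min–max principle gives $\omega_{D+1}^2\ge C_1/C_2$.

*Part (a)* now follows from $\lambda_\nu=c_\nu^2+O(q)$.

*Part (b).* With inversion symmetry, $\lambda_\nu=c_\nu^2(q)$ exactly. For a nondegenerate $c_\nu^2$, first-order perturbation theory gives

$$
\lambda_\nu=c_\nu^2+q\,\xi_\nu^T\left(\tau\,\mathsf e\mathsf e^T+i\Gamma_V-ic_\nu^2\Gamma_T\right)\xi_\nu+O(q^2)=c_\nu^2+q\rho\tau Z_\nu+O(q^2).
$$

The antisymmetric matrices drop out because $\xi_\nu$ is real. The same expansion holds for $c_\nu^2(q)$.

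*Part (c).* Expanding the trace gives

$$
\sum_\nu\lambda_\nu={\rm tr}(\mathsf M^{-1}\mathsf K_q)+iq\,{\rm tr}\left(\Gamma_V\mathsf M^{-1}-\Gamma_T\mathsf M^{-1}\mathsf K\mathsf M^{-1}\right)+O(q^2).
$$

The second trace vanishes, since each term is the product of an antisymmetric and a symmetric matrix. Finally, $\mathsf e^T\mathsf M^{-1}\mathsf e=\rho$.

*Part (d).* Enlarge $S$ to contain the compact set. The functional $2\langle\psi,f\rangle=\delta\rho$ vanishes on $\mathcal R$, so Eq. (6) gives $\chi=\mathsf e^TF^{-1}\mathsf e$ exactly. Let $F_h=\mathsf K_q-s\mathsf M$, which is symmetric. Then

$$
F^{-1}=F_h^{-1}-iqF_h^{-1}(\Gamma_V-s\Gamma_T)F_h^{-1}+O(q^2).
$$

The middle term is antisymmetric and does not contribute to $\chi$, which proves Eq. (17). Integrating Eq. (17) around a nondegenerate $c_\nu^2$ gives $z_\nu=Z_\nu(q)+O(q^2)$. Integrating around all of them gives $\sum_{\nu\le D}z_\nu=1+O(q^2)$. ∎

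## Appendix E: Decay of second sound

The matrix $F$ is jointly analytic in $q$, $s$ and the angle $\theta$ of $\mathbf n$. Since $c_-^2$ is a simple root of $\det F(0,s)$, the implicit function theorem gives

$$
\omega_-(\mathbf q)=c_-q-\kappa q^2+q^3r(q,\theta),\qquad\kappa=\tfrac12c_-\ell_->0,
$$

with $r$ smooth. The last term has a gradient bounded by $Cq^2$.

Let $0<p\le k$ be small. The function $c_-q-\kappa q^2$ is increasing for small $q$, and $|\mathbf k+\mathbf p|\le k+p$. Therefore

$$
\omega_-(\mathbf k+\mathbf p)-\omega_-(\mathbf k)-\omega_-(\mathbf p)\le-2\kappa kp+5Ck^2p<0. \tag{E1}
$$

Suppose a phonon with small wavevector $\mathbf q$ decays into two or more quasiparticles with wavevectors $\mathbf k_i$. Energy conservation places all of them in the acoustic bands, with $\sum_ik_i=O(q)$. This excludes umklapp processes, so $\sum_i\mathbf k_i=\mathbf q$. Second sound is the lowest band, so the final energy is at least $\sum_i\omega_-(\mathbf k_i)$. By repeated use of Eq. (E1), this exceeds $\omega_-(\mathbf q)$, which is a contradiction.

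## Appendix F: Tube geometry

Confine both $y$ and $z$ harmonically, take $\mathbf d=\hat{\mathbf z}$, and impose (A1) and (A2) with decay in both confined directions. Only the treatment of the $\mathbf G=0$ component changes. With $\mathbf k$ the transverse wavevector,

$$
\tilde U(q,\mathbf k)-\tilde U(0,\mathbf k)=-3g_{dd}\,\frac{k_z^2}{k^2}\,\frac{q^2}{q^2+k^2}.
$$

We include $\tilde U(0,\mathbf k)$ in $\hat B$. The remainder again annihilates the translation mode, and it adds to $\mathcal V_q$ the term

$$
-12g_{dd}\,q^2\int\frac{d^2k}{(2\pi)^2}\,\frac{k_z^2}{k^2}\,\frac{|\tilde\sigma_h(\mathbf k)|^2}{q^2+k^2}.
$$

The Fourier transform $\tilde\sigma_h$ satisfies $\tilde\sigma_h(0)=\delta\rho/2$, $|\tilde\sigma_h(\mathbf k)-\tilde\sigma_h(0)|\le Ck\|h\|$ and $\|\tilde\sigma_h\|\le C\|h\|$. Splitting the integral at $k=1/a$ shows that it equals $|\delta\rho|^2\ln(1/qa)/16\pi+O(\|h\|^2)$. The added term is thus

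$$
-3a_{dd}\,q^2\ln(1/qa)\,|\delta\rho|^2+O(q^2).
$$

Appendix D then applies with $q\tau$ replaced by $-3a_{dd}q^2\ln(1/qa)$. This gives Eq. (22) for nondegenerate branches.
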